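\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\title{The critical separation for multiple-layer solutions\\ of the Allen--Cahn equation on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\del}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}

\begin{document}
\maketitle

\begin{abstract}
Mazzeo and S\'aez constructed solutions of $\e^2\Delta u=F'(u)$ on $\HH^n$ whose nodal sets lie near finitely many widely separated hyperplanes. We determine the separation which is needed, up to an error $o(\e)$ as $\e\to0$, in every dimension and for every nondegenerate double-well potential. Above this threshold every family of hyperplanes, finite or infinite, carries a stable solution with one layer along each hyperplane. Below it, the layers of a pair of hyperplanes always merge. For each fixed $\e$ and large separation, independent of the number of hyperplanes, we also prove that the solution is unique and energy minimizing, and we find the optimal bound for the displacement of its nodal set.
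\end{abstract}

\section{Introduction}
Fix a smooth potential $F\ge0$ on $\RR$ whose only zeros are $\pm1$. Assume that $\lambda_\pm=\sqrt{F''(\pm1)}$ are positive, and write $f=F'$. We consider the Allen--Cahn equation
\begin{equation}\label{AC}
\calA(u):=\e^2\Delta u-f(u)=0
\end{equation}
on hyperbolic space $\HH^n$, $n\ge2$. Solutions are understood to take values in $[-1,1]$, and hyperplanes to be totally geodesic. We write $m=n-1$.

The basic solution is the single layer $U(t)$ of Birindelli and Mazzeo \cite{BM}, a function of the signed distance $t$ from a hyperplane; see \cite{OJ} for recent work on one-dimensional solutions in variable curvature. For even potentials, Pisante and Ponsiglione \cite{PP} used single layers as barriers to find minimizers with values $\pm1$ on any two disjoint open subsets of the sphere at infinity, and described their nodal sets near infinity. Mazzeo and S\'aez \cite{MS} glued single layers along a finite family of hyperplanes with large mutual distance $D$, and obtained a strictly stable solution with nodal set close to these hyperplanes. A fractional version of their theorem appears in \cite{GSS}. Among discrete analogues we mention the work of Mramor \cite{Mr} on hyperbolic groups, and the Ising states with infinitely many interfaces of Gandolfo, Ruiz and Shlosman \cite{GRS}.

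This paper makes both the hypothesis and the conclusion of the theorem of \cite{MS} sharp. Theorem~\ref{wide} concerns the conclusion. For each $\e>0$, a single separation constant serves for any number $N\le\infty$ of hyperplanes. The solution is strictly stable, minimizes the energy, and is determined by its behaviour at infinity. Its nodal set is displaced from those of the single layers by at most a constant times
\[
\min\{N,e^{mD/2}\}\,e^{-\beta D},
\]
where $\beta>m$ is the slower of the two decay rates of $U$, and this bound is optimal for all $N\ge2$ and all large $D$. The error in the construction of \cite{MS} has order $e^{-\beta D/2}$, which is larger than our bound even for $N=\infty$.

Theorem~\ref{crit} concerns the hypothesis. Let $D_*(\e)$ be the least separation beyond which every finite family carries a solution whose layers stay apart. We show that $0<D_*(\e)<\infty$ for all $\e$, and we compute $D_*(\e)$ as $\e\to0$ with an error which is small compared with the width of a layer. For $F=\frac14(1-u^2)^2$, with $L=|\log\e|$, the result reads
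\[
D_*(\e)=\frac{\e}{\sqrt2}\times
\begin{cases}
2L-\frac12\log L+\log(24e\sqrt\pi)+o(1), & n=2,\\
2L-\log L+\log\log L+\log(12e)+o(1), & n=3,\\
2L-\log L+\log(24/\Lambda_n)+o(1), & n\ge4.
\end{cases}
\]
Here $\Lambda_n$ is the extremal parameter of a Gelfand problem on $\RR^{n-1}$. The same separation suffices for infinite families, while the obstruction is already present for two hyperplanes.

The mechanism behind the threshold is the exponential attraction between neighbouring layers. This underlies the Toda systems of del Pino, Kowalczyk, Pacard and Wei \cite{PKPW} and of del Pino, Kowalczyk, Wei and Yang \cite{PKWY}, as well as the lower bounds for the distance between sheets of stable solutions due to Wang and Wei \cite{WW} and Chodosh and Mantoulidis \cite{CM}. The scale $\e|\log\e|$ and the form of the interaction are familiar from those papers. Here we use the interaction only to build barriers. This is why we can treat infinitely many layers, and why the nonexistence statement covers all solutions, with no assumption on their stability, energy or nodal sets.

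We do not find the exact value of $D_*(\e)$ for fixed $\e$, nor the separation at which uniqueness sets in. The latter is a different threshold, as an example at the end of \S4 shows.

\section{Comparison with a single layer}
In this section and the next, $\e$ is fixed. Replacing $F$ by $\e^{-2}F$, we take $\e=1$.

After modifying $F$ outside $[-1,1]$, we may fix $\eta_0\in(0,\frac14)$ and $c_0>0$ with $f'(s)\ge c_0$ for $|s|\ge1-2\eta_0$. The number $\eta_0$ is unaffected by scaling $F$. A $C^2$ function $w$ is a supersolution if $\calA(w)\le0$ and a subsolution if $\calA(w)\ge0$. Each statement below has a counterpart with the two wells interchanged, which we use freely.

By the Omori--Yau principle, a bounded $C^2$ function $w$ on $\HH^n$ or $\RR^n$ has a minimizing sequence along which $\liminf\Delta w\ge0$. A bounded supersolution therefore satisfies $f(\inf w)\ge0$. Hence $w\ge-1$, and a solution with $u\ge1-2\eta_0$ everywhere equals $1$. The set of solutions is compact in $C^2_{\rm loc}$ and invariant under isometries, so
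\begin{equation}\label{well}
u\ge1-2\eta_0\ \text{ on }B_R(x)\quad\Longrightarrow\quad u(x)\ge1-o(1)\quad\text{as }R\to\infty,
\end{equation}
uniformly among solutions. In particular, if $u\ge1-2\eta_0$ near a point of the sphere at infinity, then $u\to1$ at that point.

Let $Q$ be the increasing solution of $Q''=f(Q)$ with $Q(\pm\infty)=\pm1$, translated so that $\int sQ'(s)^2\,ds=0$. Given $\tau>0$, all sufficiently small $\kappa>0$ satisfy
\begin{equation}\label{FM}
\tau Q'+\kappa f'(Q)\ge c_0\kappa\qquad\text{on }\RR.
\end{equation}
Our barriers combine a shift of the profile with a small additive term, as do those of Fife and McLeod \cite{FM}.

In Fermi coordinates about a hyperplane $H$ we have $\Delta=\del_t^2+m\tanh t\,\del_t+\sech^2t\,\Delta_H$, so the single layer solves
\[
U''+m\tanh t\;U'=f(U),\qquad U(\pm\infty)=\pm1.
\]
Since \cite{BM} restricts the critical points of $F$, we check that $U$ exists in our generality. We have
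\[
\calA(Q(t+h)+\kappa)=m\tanh t\;Q'(t+h)-\kappa f'(Q(t+h))+O(\kappa^2).
\]
By \eqref{FM} this is negative for $t\le-1$ if $\kappa$ is small. It is negative for $t\ge-1$ if $h$ is then taken large. Likewise $Q(t-h)-\kappa$ is a subsolution. Between the two lies a solution $U$ of the ODE, which has the required limits by \eqref{well}, and $|U|<1$ by the strong maximum principle. The function $\frac12U'^2-F(U)$ vanishes at $\pm\infty$ and has derivative $-m\tanh t\,U'^2$. It is thus nonnegative, which gives $U'>0$. Standard ODE asymptotics at the saddle points $\pm1$ show that $1\mp U$ and $U'$ are comparable to $e^{-\beta_\pm|t|}$ as $t\to\pm\infty$, where
\[
\beta_\pm=\frac m2+\sqrt{\frac{m^2}4+\lambda_\pm^2}.
\]
We put $\beta=\min\beta_\pm>m$ and denote the zero of $U$ by $t_*$.

The next two statements are proved by sliding; compare \cite{BHM,BM,PP}.

\begin{prop}\label{comp}
Let $w$ be a bounded supersolution with $\liminf w\ge1$ at each point of the open cap at infinity of the half-space $\{t>0\}$. Then $w\ge U(t)$.
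\end{prop}
\begin{proof}
Translate $H$ into $\{t>0\}$ by a distance $\theta>0$ along a fixed perpendicular geodesic. Let $t^\theta$ be the signed distance from the translate, and put $z_\theta=U(t^\theta)-w$. This decreases with $\theta$, and $\limsup z_\theta\le0$ at infinity. At a positive maximum of $z_\theta$ we have $f(U(t^\theta))\le f(w)$, so the maximum point lies in
\[
X_\theta=\{w\le1-\eta_0\}\cap\{U(t^\theta)\ge-1+\eta_0\}.
\]
These sets are compact and decrease to the empty set. Hence $z_\theta\le0$ for large $\theta$. Suppose that the infimum $\theta_*$ of such $\theta$ is positive. Then $z_{\theta_*}\le0$ vanishes at a point of $X_{\theta_*/2}$, and so vanishes identically by the strong maximum principle. This contradicts the boundary values of $w$. Thus $\theta_*=0$.
\end{proof}

\begin{prop}\label{thin}
Let $Y$ be a totally geodesic subspace of positive codimension in $\HH^n$ or $\RR^n$, and let $r=\dist(\cdot,Y)$. A solution with $v\ge1-2\eta_0$ on $\{r\ge R\}$ is identically $1$.
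\end{prop}
\begin{proof}
For fixed $R$ these solutions form a compact class, invariant under the isometries which preserve $Y$. Let $\underline v(r)$ be the least value taken by any of them at distance $r$ from $Y$. This function is continuous, and it tends to $1$ by \eqref{well}. Put $z_\theta(r)=Q(r+\theta)-\underline v(r)$.

If $z_\theta$ has a nonnegative maximum, then $Q(r+\theta)-v$ attains the same maximum at some point $x$, for some $v$ in the class. Such a point cannot lie on $Y$, since $Q'>0$ and $v$ is differentiable. Off $Y$ the function $Q(r+\theta)$ is a subsolution, because $\Delta r\ge0$. The maximum cannot be zero, for the strong maximum principle would propagate it to $Y$. If it is positive, then as before $v(x)\le1-\eta_0$ and $Q(r(x)+\theta)\ge-1+\eta_0$. This bounds $r(x)$ from above and $\theta$ from below. It follows that $\{\theta:z_\theta\le0\}$ is nonempty, closed and open. Now let $\theta\to\infty$.
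\end{proof}

\begin{prop}\label{horo}
Let $W$ be one of $1$, $-1$, $U(t)$. A solution with $|v-W|\le\eta_0$ outside a horoball is equal to $W$.
\end{prop}
\begin{proof}
Let $p$ be the centre of the horoball. If $W=1$, then $v\to1$ at every ideal point except possibly $p$. Proposition~\ref{comp}, applied to complements of small caps about $p$, gives $v=1$. The case $W=-1$ is the same.

If $W=U(t)$, then $v$ has the limits of $W$ on the two open caps, except possibly at $p$. By Proposition~\ref{comp} it suffices to remove this exception. Suppose that $p$ lies in the open positive cap, and let $x_k\to p$. Move $x_k$ to a fixed point by isometries. Along a subsequence, the images of $v$ converge to a solution $v_\infty$, those of $p$ converge to a point $p'$, and those of the closed negative cap shrink to a point $p''$. By Proposition~\ref{comp}, $v_\infty$ lies above each single layer whose closed positive cap avoids $p'$ and $p''$. Therefore $v_\infty\ge U(\dist(\cdot,Y))$, where $Y$ is a geodesic whose endpoints include $p'$ and $p''$. Proposition~\ref{thin} gives $v_\infty=1$, so $v(x_k)\to1$.
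\end{proof}

\section{Widely separated configurations}
A \emph{configuration} is a nonempty finite or countable family $\calH=\{H_j\}$ of hyperplanes with positive separation $D_\calH=\inf_{i\ne j}\dist(H_i,H_j)$, together with a labelling. By this we mean that each \emph{chamber}, or component of $\HH^n\setminus\bigcup H_j$, carries a sign $\chi=\pm1$, and that the sign changes across each $H_j$. Every family with positive separation has exactly two labellings. The hyperplanes which bound a chamber are its \emph{faces}. Let $(t_j,y_j)\in\RR\times H_j$ be Fermi coordinates, oriented so that $\sgn t_j=\chi$ near $H_j$.

When $\calH$ is finite, the chambers determine open sets $\Omega^\pm$ which partition $S^{n-1}\setminus\bigcup\del_\infty H_j$. We say that $u$ has the \emph{boundary values of $\calH$} if $u\to\pm1$ at each point of $\Omega^\pm$.

\begin{theorem}\label{wide}
There are positive constants $D_0,C,c,\eta$, depending only on $n$, $F$ and $\e$, with the following property. Let $D\ge D_0$ and $2\le N\le\infty$, and set
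\[
\rho=\min\{N,e^{mD/2}\}\,e^{-\beta D}.
\]
For each configuration with at most $N$ members and $D_\calH\ge D$, there is a solution $u$ of \eqref{AC} such that:
\begin{itemize}
\item[(a)] $|u-u_\calH|\le C\rho$, where $u_\calH=\chi+\sum_j(U(t_j)-\sgn t_j)$. The nodal set of $u$ is the disjoint union of smooth graphs $\{t_j=t_*+h_j(y_j)\}$, one over each $H_j$, with $\|h_j\|_{C^2}\le C\rho$.
\item[(b)] $\int|\nabla\phi|^2+f'(u)\phi^2\ge c\int\phi^2$ for all $\phi\in C_0^\infty(\HH^n)$, and $u$ minimizes $\int\frac12|\nabla u|^2+F(u)$ among all its compactly supported perturbations.
\item[(c)] Any solution with $|v-u|<\eta$ outside a compact set equals $u$. If $\calH$ is finite, then $u$ is the only solution with the boundary values of $\calH$.
\end{itemize}
For all such $D$ and $N$, some finite configuration of this kind has $\sup_j\|h_j\|_{C^0}\ge c\rho$.
\end{theorem}

By (a) and (c), $u$ inherits all symmetries of the labelled configuration. For instance, lifting a sufficiently short separating geodesic of a closed hyperbolic surface gives a nonconstant minimizer on $\HH^2$ with cocompact symmetry group. The study of such minimizers was proposed in \cite{PP}.

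\subsubsection*{Approximate solutions}
The $D/2$-neighbourhoods of the $H_k$ are disjoint. If $r\ge D/2$ and $|t_k(x)|\le r$, the neighbourhood of $H_k$ contains a unit ball inside $B_{r-D/2+2}(x)$, centred on the perpendicular from $x$ to $H_k$. Comparing volumes, there are at most $Ce^{m(r-D/2)}$ such indices. Since $\beta>m$, it follows that
\begin{equation}\label{count}
\sum_{|t_k|\ge r}e^{-\beta|t_k|}\le C\min\{N,e^{m(r-D/2)}\}\,e^{-\beta r},\qquad r\ge D/2.
\end{equation}
For $|h|\le1$ set $u^h=\chi+\sum_k(U(t_k+h)-\sgn t_k)$. The jumps cancel, so $u^h$ is smooth.

\begin{prop}\label{approx}
At a point whose nearest hyperplane is $H_j$,
\begin{align*}
u^h&=U(t_j+h)+O(e^{-\beta D/2}),\\
\calA(u^h)&=-m\sum_k\big(\tanh(t_k+h)-\tanh t_k\big)U'(t_k+h)+O(\rho).
\end{align*}
\end{prop}
\begin{proof}
Put $s=|t_j|$ and $S=\sum_{k\ne j}e^{-\beta|t_k|}$. Since $|t_k|\ge\max\{s,D-s\}$ for $k\ne j$, the bound \eqref{count} gives $S\le Ce^{-\beta D/2}$ and $e^{-\beta s}S\le C\rho$. The first formula follows.

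The second amounts to $f(u^h)-\sum_kf(U(t_k+h))=O(\rho)$. By continuity we may assume that the point lies in a chamber. Hyperplanes which are not faces of this chamber have $|t_k|\ge D$, and together contribute $O(\rho)$ by \eqref{count}. For the faces, $\sgn t_k=\chi$. Writing $v_k=U(t_k+h)-\chi$ and using $f(\chi)=0$, we get
\[
\Big|f\Big(\chi+\sum v_k\Big)-\sum f(\chi+v_k)\Big|\le C\sum_{k<l}|v_kv_l|\le C(e^{-\beta s}S+S^2)\le C\rho.\qedhere
\]
\end{proof}

\subsubsection*{The barrier argument}
Choose $T$ so that $|U(t)|\ge1-\eta_0$ for $|t|\ge T-1$. For $h,\kappa\in(0,1]$, Proposition~\ref{approx} yields
\[
\calA(u^h+\kappa)\le-ch\sech^2t_j\;U'(t_j+h)-\kappa f'(U(t_j+h))+C\kappa(\kappa+e^{-\beta D/2})+C\rho.
\]
Take $\kappa=C_1\rho$ and $h=C_2\rho$, choosing $C_1$, then $C_2$, and then $D_0$ large. The second term makes the right side negative where $|t_j|\ge T$, and the first does so where $|t_j|\le T$. Similarly $u^{-h}-\kappa$ is a subsolution, and it lies below $u^h+\kappa$. Solving between these barriers on an exhausting sequence of balls, we obtain a solution with $|u-u_\calH|\le C\rho$.

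Where all $|t_j|\ge T$, we have $\chi u\ge1-2\eta_0$. By \eqref{well}, $u$ has the boundary values of $\calH$ when $\calH$ is finite. On $\{|t_j|\le T+1\}$, \eqref{count} gives $u-U(t_j)=O(\rho)$. Both functions are solutions, so the same bound holds in $C^3$ on $\{|t_j|\le T\}$. Since $U'>0$, the implicit function theorem completes the proof of (a).

\subsubsection*{Stability}
As in \cite{MS}, for a small fixed $\kappa_0>0$ the function
\[
(\Delta-f'(U))(U'+\kappa_0)=-m\sech^2t\;U'-\kappa_0f'(U)
\]
is bounded above by a negative constant. By \eqref{count} and (a), the function $\Phi=\kappa_0+\sum_kU'(t_k)$ therefore satisfies
\begin{equation}\label{Phi}
\kappa_0\le\Phi\le C,\qquad\Delta\Phi-f'(u)\Phi\le-c
\end{equation}
when $D_0$ is large. Multiplying by $\phi^2/\Phi$ and integrating by parts gives the inequality in (b).

There is also a local uniqueness statement. If $v$ is a solution with $|v-u|\le\eta$ everywhere, then $\phi=v-u$ solves $\Delta\phi=V\phi$ with $|V-f'(u)|\le C\eta$. Fix $\eta\le\eta_0$ so small that \eqref{Phi} implies $\Delta\Phi-V\Phi\le-c/2$. If $M=\sup\phi/\Phi$ were positive, then $z=M\Phi-\phi$ would have infimum zero and satisfy $\Delta z\le Vz-cM/2$. This contradicts the Omori--Yau principle. The same applies to $-\phi$, so $v=u$.

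\subsubsection*{Uniqueness and minimality}
Suppose that $|v-u|<\eta$ outside a compact set. We claim that if $D_0$ is large, this inequality holds everywhere, and hence $v=u$. Otherwise, take the smallest closed ball about a fixed origin which contains $\{|v-u|\ge\eta\}$. On its boundary is a point $x$ with $|v-u|(x)=\eta$, and the ball lies in a horoball with $x$ on its boundary. If this happens for a sequence of configurations with $D_\calH\to\infty$, we may use isometries to make $x$ and the horoball independent of the configuration. Along a subsequence, $u$ converges to a function $W$ which is $\pm1$ or a single layer, and $v$ converges to a solution $v_\infty$. Then $|v_\infty-W|\le\eta$ outside the horoball, with equality at $x$. This contradicts Proposition~\ref{horo}.

Now let $\calH$ be finite and let $v$ have its boundary values. We show that $v-U(t_j)\to0$ at each $p\in\del_\infty H_j$. In the upper half-space model take $p=0$ and $\sinh t_j=x_1/x_n$. For small fixed $R$ and $x$ near $0$, the hemisphere of radius $R$ centred at $(R,x_2,\dots,x_{n-1},0)$ bounds a cap in $\Omega^+$. The signed distance $t'$ from it satisfies
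\[
\sinh t'(x)=\frac{x_1}{x_n}\Big(1-\frac{x_1}{2R}\Big)-\frac{x_n}{2R}.
\]
Proposition~\ref{comp} gives $v(x)\ge U(t'(x))=U(t_j(x))-o(1)$ as $x\to0$, and the upper bound is similar. The same holds for $u$. Hence $v-u\to0$ at infinity, and (c) follows.

To prove minimality, suppose first that $\calH$ is finite. Let $v_R$ minimize the energy in $B_R$ with boundary data $u$; then $|v_R|<1$. If a hyperplane has its positive cap in $\Omega^+$, then $u\ge U(t)$. The solutions $U(t^\theta)$, $\theta>0$, from the proof of Proposition~\ref{comp} thus lie strictly below $v_R$ on $\del B_R$, and they do so on all of $\overline{B_R}$ for large $\theta$. Decreasing $\theta$ and using the strong maximum principle, we get $v_R\ge U(t)$. Caps in $\Omega^-$ give upper bounds. So a subsequential limit of $v_R$ is a minimizer with the boundary values of $\calH$, and it equals $u$ by (c).

If $\calH$ is infinite, let $\calH_k$ consist of the members which meet $B_k$, with the labelling that agrees with $\chi$ on $B_k$. Then $u_{\calH_k}\to u_\calH$ locally uniformly. The corresponding minimizers subconverge to a minimizer within $2C\rho<\eta$ of $u$, which must be $u$. This proves (b).

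\subsubsection*{Optimality of the displacement bound}
Assume that $\beta=\beta_-$, the other case being symmetric. Consider two hyperplanes at distances $p,p'$ from a point $x$, in directions making an angle $\alpha$. They bound disjoint half-spaces not containing $x$, at distance $d$, whenever
\[
\cosh d=\sinh p\sinh p'-\cosh p\cosh p'\cos\alpha>1.
\]
Fix $R\ge1$ and let $D\ge R$. Place $H_0$ at distance $R$ from $x$. Place $H_1,\dots,H_{N'}$ at distance $D-R+2$, in directions making angles at least $\pi/2$ with that of $H_0$ and at least $e^{R-D/2}$ with each other. The formula shows that $D_\calH\ge D$. We can arrange that $c_R\min\{N,e^{mD/2}\}\le N'\le N-1$.

Give the chamber of $x$ the label $-1$. By Proposition~\ref{comp}, $\phi=u-U(t_0)\ge0$. By (a), applied with $N'+1$ in place of $N$,
\[
\phi(x)\ge cN'e^{-\beta(D-R)}-C(N'+1)e^{-\beta D},
\]
with $c,C$ independent of $R$. Fix $R$ so large that the right side is at least $N'e^{-\beta D}$. Since $\Delta\phi=V\phi$ with $V$ bounded, Harnack's inequality gives $\phi\ge c\rho$ on $B_{R+T+1}(x)$. This ball contains a point of the nodal graph over $H_0$, and there $\phi=-U(t_*+h_0)$. Hence $|h_0|\ge c\rho$ at that point. The proof of Theorem~\ref{wide} is complete.

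\section{The critical separation}
We now restore $\e$, keeping the notation $Q$, $\lambda_\pm$, $c_0$ for the unscaled potential. Let $u$ be a solution with the boundary values of a finite configuration. Call it \emph{layered} if its nodal set meets every curve joining points of $\Omega^+\cup\Omega^-$ which belong to different chambers. Any solution whose nodal set contains a bounded graph over each $H_j$ is layered. Let $D_*(\e)$ be the infimum of those $D$ for which every finite configuration with $D_\calH\ge D$ has a layered solution.

Define $A_\pm>0$ by $1\mp Q(s)\sim A_\pm e^{-\lambda_\pm|s|}$ as $s\to\pm\infty$, and put
\[
b_\pm=\frac{4\lambda_\pm^3A_\pm^2}{\int Q'^2}.
\]
For $F=\frac14(1-u^2)^2$ we have $\lambda_\pm=\sqrt2$ and $b_\pm=48$. For $n\ge4$, let $\Lambda_n$ be the supremum of those $\Lambda$ for which
\begin{equation}\label{gelfand}
-\Delta\Psi=\Lambda e^{-|y|^2/2}e^{\Psi}
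\end{equation}
has a bounded positive solution on $\RR^{m}$. Monotone iteration shows that $\Lambda_n>0$, and testing with the first Dirichlet eigenfunction of a ball shows that $\Lambda_n<\infty$. Finally, with $L=|\log\e|$, set
\[
M_n(a)=\begin{cases}e^{-1}\sqrt{2a/\pi},&n=2,\\ 2a/(e\log a),&n=3,\\ \Lambda_na,&n\ge4,\end{cases}
\qquad\quad
D^\pm(\e)=\frac{\e}{\lambda_\pm}\log\frac{b_\pm}{\e^2M_n(2L)}.
\]

\begin{theorem}\label{crit}
Given $\vartheta>0$, there are $\e_0,C>0$, depending only on $n$, $F$ and $\vartheta$, such that the following holds for $\e<\e_0$.
\begin{itemize}
\item[(a)] Let $\calH$ be a finite or infinite configuration in which any two faces of a chamber with label $\pm1$ are at distance at least $D^\pm(\e)+\vartheta\e$. Then \eqref{AC} has a stable solution whose nodal set is the disjoint union of smooth graphs $\{t_j=h_j(y_j)\}$, one over each $H_j$, with $|h_j|\le C\e$. It has the sign $\chi$ where all $|t_j|>C\e$, and it has the boundary values of $\calH$ if $\calH$ is finite.
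\item[(b)] Let $\calH$ consist of two hyperplanes at distance at most $D^\pm(\e)-\vartheta\e$, with label $\pm1$ between them. Then no solution with the boundary values of $\calH$ vanishes anywhere on the complete geodesic perpendicular to both hyperplanes.
\end{itemize}
In particular,
\[
D_*(\e)=\max\{D^+(\e),D^-(\e)\}+o(\e)\qquad\text{as }\e\to0.
\]
Moreover, $0<D_*(\e)<\infty$ for every $\e>0$.
\end{theorem}

The proof uses barriers attached to one chamber at a time. We first compute the error of an approximate solution with prescribed displacements of the layers. This leads to a scalar equation on $\HH^m$, whose supersolutions give (a) and whose subsolutions give (b). By symmetry we need only treat negative chambers, and we write $\lambda,A,b$ for $\lambda_-,A_-,b_-$. The notation $O^*(X)$ means $O(L^CX)$ for some constant $C$, and the small constant $c>0$ may decrease from line to line.

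\subsubsection*{Approximate solutions for one chamber}
Put $q=1+Q$ and $\ell=\del_s^2-f'(Q)$. If $k$ decays exponentially and $\int kQ'=0$, then
\[
\omega(s)=Q'(s)\int_0^sQ'(s')^{-2}\Big(\int_{-\infty}^{s'}kQ'\Big)ds'
\]
solves $\ell\omega=k$ and decays exponentially, with two derivatives. The normalization of $Q$ allows us to fix such an $\omega$ with $\ell\omega=-msQ'$. We also note that $\ell(sQ')=2Q''$.

Next let $E(s)=A(f'(Q(s))-\lambda^2)e^{-\lambda s}$. Since $q=Ae^{\lambda s}+O(e^{2\lambda s})$ as $s\to-\infty$, this function converges exponentially to a constant at $-\infty$ and to $0$ at $+\infty$. Moreover
\[
\int EQ'=A\Big[(Q''+\lambda Q')e^{-\lambda s}\Big]_{-\infty}^{\infty}=-2\lambda^2A^2=-\frac b{2\lambda}\int Q'^2.
\]
Put $\zeta_\infty=-E(-\infty)/\lambda^2$. After subtracting a smooth function equal to $\zeta_\infty$ for $s\le0$ and to $0$ for $s\ge1$, we can use the formula above to solve
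\[
\ell\zeta=E+\frac b{2\lambda}Q'.
\]
The solution converges exponentially, with two derivatives, to $\zeta_\infty$ at $-\infty$ and to $0$ at $+\infty$. Define
\[
P(s,s')=e^{\lambda(s+s')}\big(\zeta(s)+\zeta(s')-\zeta_\infty\big).
\]
If $s+s'\le0$ and $s'\le s$, then $P$ and its first two derivatives are $O(e^{cs'})$. This follows from $|\zeta(s')-\zeta_\infty|\le Ce^{cs'}$, $|\zeta(s)|\le Ce^{-cs}$ and $e^{\lambda(s+s')}\le e^{c(s+s')}\le1$.

Let $\{H_k\}$ be the faces of a negative chamber. The half-spaces $\{t_k>0\}$ are disjoint, and $t_k+t_l\le-\dist(H_k,H_l)$ for $k\ne l$. Given functions $\psi_k$ on $H_k$, set $s_k=t_k/\e+\psi_k(y_k)/(2\lambda)$. We assume, for a fixed $C_0$, that
\begin{equation}\label{hyp}
|\psi_k|\le C_0L,\qquad\|\psi_k\|_{C^4}\le L^{C_0},\qquad s_k+s_l\le0\quad(k\ne l).
\end{equation}
The approximate solution is
\begin{equation}\label{ansatz}
w=-1+\sum_k\big(q(s_k)+\e^2Z_k\big)+\sum_{k<l}P(s_k,s_l),\qquad
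Z_k=\omega(s_k)-\frac{|\nabla\psi_k|^2}{8\lambda^2}s_kQ'(s_k),
\end{equation}
where $\nabla\psi_k$ is taken on $H_k$. Let $J=-\Delta_{\HH^m}+m$ be the Jacobi operator of a hyperplane.

\begin{prop}\label{toda}
At a given point let $s_j\ge s_i$ be the two largest of the $s_k$. Put $\delta=e^{\lambda(s_i+s_j)}$, or $\delta=0$ if there is only one face, and put $\nu=\e^2+\delta$. For small $\e$ we have $w=Q(s_j)+O(\nu^c)$, $\e^2\Delta\delta=O(\nu^{1+c})$, and
\begin{equation}\label{error}
\calA(w)=\frac{Q'(s_j)}{2\lambda}\big(b\delta-\e^2J\psi_j\big)+O(\nu^{1+c}).
\end{equation}
Furthermore, $w\to1$ as any one $t_k\to\infty$, and $w=-1+O(e^{-c/\e})$ where all $t_k\le-1$. The constants depend only on $n$, $F$ and $C_0$.
\end{prop}
\begin{proof}
We first reduce to two layers. Seen from a point $x$, the caps of the half-spaces $\{t_k>0\}$ have total visual measure at most $1$. The measure of the $k$th cap is a continuous increasing function of $t_k(x)$. It equals $\frac12$ at $t_k=0$ and is at least $ce^{mt_k}$ for $t_k\le0$. So there is $c_1>0$ such that
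\begin{equation}\label{two}
\text{at most two indices have }t_k\ge-c_1,\qquad\text{and}\qquad\sum_{t_k\le0}e^{mt_k}\le C.
\end{equation}
Since $\e s_k-t_k=O(\e L)$, every $k\ne i,j$ has $t_k\le-c_1/2$, and $\sum_{k\ne i,j}e^{cs_k}$ is exponentially small in $1/\e$. By the bound on $P$, all terms of \eqref{ansatz} involving an index other than $i,j$ contribute $O(e^{-c/\e})$ to $w$ and to $\e^2\Delta w$. The same bounds give the two assertions about $w$ far from the faces.

We have $e^{\lambda s_i}\le\delta^{1/2}\le1$, which gives $w=Q(s_j)+O(\nu^c)$. In what follows, terms of the forms $O^*(\e^3)$, $O^*(\e^2\delta^c)$, $O^*(\e^c\delta(1+|\log\delta|))$ and $O(\delta^{1+c})$ are all $O(\nu^{1+c})$, after decreasing $c$. We write $\simeq$ for equality up to $O(\nu^{1+c})$.

Consider one layer, omit its index, and put $\xi=\psi/(2\lambda)$. Then
\[
\e^2|\nabla s|^2=1+\e^2\sech^2t\,|\nabla\xi|^2,\qquad\e^2\Delta s=\e m\tanh t+\e^2\sech^2t\,\Delta_H\xi.
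\]
Using $t=\e(s-\xi)$, $|\tanh t-t|\le|t|^3$ and $|\sech^2t-1|\le t^2$, we find
\[
\e^2\Delta q(s)=Q''+\e^2\big(|\nabla\xi|^2Q''+msQ'-Q'J\xi\big)+O^*(\e^4).
\]
Since $\ell Z=-msQ'-|\nabla\xi|^2Q''$, it follows that
\begin{equation}\label{one}
\e^2\Delta\big(q(s)+\e^2Z\big)=f(Q)+\e^2f'(Q)Z-\frac{\e^2}{2\lambda}Q'J\psi+O^*(\e^3).
\end{equation}
For the layer $i$, the right side is $\simeq f(Q(s_i))$, and $\e^2Z_i\simeq0$.

Next we show that $\delta$ varies slowly. The function $-(t_i+t_j)$ is nonnegative and its Hessian has norm at most $2$. Taylor's formula along geodesics therefore gives
\[
|\nabla(t_i+t_j)|^2\le4|t_i+t_j|\le C\e(L+|\log\delta|).
\]
Together with $\e^2\Delta s_k=O(\e)$, this shows that $\e|\nabla\delta|\simeq0$ and $\e^2\Delta\delta\simeq0$. The term $\delta(\zeta(s_i)-\zeta_\infty)$ and its image under $\e^2\Delta$ are $O(\delta^{1+c})$. Hence
\begin{equation}\label{pair}
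P(s_i,s_j)\simeq\delta\zeta(s_j),\qquad\e^2\Delta P(s_i,s_j)\simeq\delta\zeta''(s_j).
\end{equation}

For the nonlinear term put $g(v)=f(v-1)$ and $q_k=q(s_k)\le Ce^{\lambda s_k}$. Then
\[
g(q_i+q_j)-g(q_i)-g(q_j)=q_i\big(g'(q_j)-\lambda^2\big)+O(q_jq_i^2)=\delta E(s_j)+O(\delta^{3/2}),
\]
and so
\[
f(w)\simeq f(Q(s_i))+f(Q(s_j))+\delta E(s_j)+f'(Q(s_j))\big(\e^2Z_j+\delta\zeta(s_j)\big).
\]
Subtracting this from $\e^2\Delta w$, as given by \eqref{one} and \eqref{pair}, leaves
\[
\calA(w)\simeq\delta(\ell\zeta-E)(s_j)-\frac{\e^2}{2\lambda}Q'(s_j)J\psi_j,
\]
which is \eqref{error}.
\end{proof}

We also need the value of $\delta$ near a layer. Suppose that $d_{ij}=\dist(H_i,H_j)\ge\e$. Let $r_j$ be the distance in $H_j$ from $y_j$ to the foot of the common perpendicular, and define $r_i$ likewise. In the hyperboloid model one computes
\begin{equation}\label{trig}
-\sinh t_i=\sinh d_{ij}\cosh r_j\cosh t_j+\cosh d_{ij}\sinh t_j.
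\end{equation}
Assume that $t_j=O(\e L)$. Then $t_i=O(\e L)$ if and only if $d_{ij}\cosh r_j=O(\e L)$, and in that case $t_i+t_j=-d_{ij}\cosh r_j+O^*(\e^3)$. Interchanging $i$ and $j$ gives $\cosh r_i-\cosh r_j=O^*(\e^2)$, so $r_i-r_j=O^*(\e)$. If also $\psi_i(y_i)=\psi(r_i)$ and $\psi_j(y_j)=\psi(r_j)$ for one radial function $\psi$ with $\psi'=O^*(1)$, then
\begin{equation}\label{delta}
\delta=\exp\Big(\psi(r_j)-\frac{\lambda d_{ij}}\e\cosh r_j\Big)\big(1+O^*(\e)\big).
\end{equation}

\subsubsection*{The reduced equation}
To a distance $d$ we associate
\begin{equation}\label{param}
a=\lambda d/\e,\qquad\mu=b\e^{-2}e^{-a},\qquad K_a(r)=e^{-a(\cosh r-1)}.
\end{equation}
By \eqref{error} and \eqref{delta}, the equation for two layers at distance $d$ is $J\psi=\mu K_ae^\psi$ on $\HH^m$. The next result says that its critical value of $\mu$ is asymptotic to $M_n(a)$.

\begin{prop}\label{red}
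For each positive $\theta\ne1$ there are $\tau\in(0,1)$ and $C>0$ such that the following holds for all large $a$.
\begin{itemize}
\item[(a)] If $\theta<1$ and $\mu\le\theta M_n(a)$, there is a radial function $\psi$, constant for $r\ge C$, with
\[
J\psi\ge\mu K_ae^\psi+\tau,\qquad0\le\psi\le C,\qquad\|\psi\|_{C^4}\le a^C.
\]
\item[(b)] If $\theta>1$ and $\mu\ge\theta M_n(a)$, there is a piecewise linear path $\psi^p$, $p\ge0$, of radially nonincreasing functions with $\psi^p\ge\psi^0\equiv-\tau$ and
\[
J\psi^p\le(1-\tau)\mu K_ae^{\psi^p}-\tau.
\]
Moreover $\psi^p(0)\to\infty$ as $p\to\infty$, and $\|\psi^p\|_{C^4}\le a^C$ as long as $\psi^p(0)\le a$.
\end{itemize}
\end{prop}
\begin{proof}
Use normal coordinates $y\in\RR^m$ scaled so that $|y|=\sqrt a\,r$. For bounded $k$, let $\calT_ak$ be the bounded solution of $J\phi=M_n(a)K_ak$. The operator $\calT_a$ preserves order. It also preserves the class of smooth nonnegative radially nonincreasing functions, by the maximum principle for the differentiated radial equation.

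At small distance $d$, the Green's function of $J$ is asymptotic to $\frac12$ if $m=1$, to $\frac1{2\pi}\log\frac1d$ if $m=2$, and to the Newtonian kernel if $m\ge3$. For all $d$ it is bounded by $C$, $C(1+\log_+\frac1d)$ and $Cd^{2-m}$ respectively. Distances in $\HH^m$ are at least those in normal coordinates. The product of $K_a$ with the volume density $(\sinh r/r)^{m-1}$ is at most $Ce^{-|y|^2/4}$ and tends to $e^{-|y|^2/2}$. By dominated convergence, if $k_a\to k$ pointwise and boundedly, then $\calT_ak_a\to\calT k$ pointwise, where
\[
\calT k=\frac1{e(2\pi)^{m/2}}\int e^{-|y|^2/2}k\,dy\quad(m\le2),\qquad
\calT k=\Lambda_n(-\Delta_{\RR^m})^{-1}\big(e^{-|y|^2/2}k\big)\quad(m\ge3).
\]
For nonnegative radially nonincreasing $k_a$, monotonicity shows that this convergence is bounded and locally uniform.

Consider the increasing sequence $\Psi_0=0$, $\Psi_{k+1}=\theta'\calT e^{\Psi_k}$ of radially nonincreasing functions. We claim that it converges to a bounded fixed point if $\theta'<1$, and tends to infinity uniformly on $\{|y|\le1\}$ if $\theta'>1$. For $m\le2$ this is the elementary behaviour of the iteration $x\mapsto\theta'e^{x-1}$. For $m\ge3$, any bounded nonnegative supersolution of \eqref{gelfand} with $\Lambda=\theta'\Lambda_n$ dominates the iterates, which settles the case $\theta'<1$. Suppose that $\theta'>1$ and the $\Psi_k$ stay bounded at $|y|=1$. Then the integrals of $e^{-|y|^2/2}e^{\Psi_k}$ are bounded, so the limit $\Psi$ is finite off the origin and solves \eqref{gelfand} there with $\Lambda=\theta'\Lambda_n$. We use the concave truncation of \cite{BCMR}: for $0<\alpha<1$, the function
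\[
-\log\big(\alpha+(1-\alpha)e^{-\Psi}\big)
\]
is a bounded nonnegative supersolution with $\Lambda=(1-\alpha)\theta'\Lambda_n$. This holds off the origin by direct computation, and weakly across it because a point has zero capacity. Monotone iteration then gives a bounded solution, which contradicts the definition of $\Lambda_n$ for small $\alpha$. The claim is proved.

For (a), choose $\theta<\theta''<\theta'<1$. Let $\Psi=\theta'\calT e^\Psi$ be the fixed point and put $\phi=\theta'\calT_ae^\Psi$. Then $\phi\to\Psi$ locally uniformly in $y$. Both functions are radially nonincreasing and $\Psi$ has a limit at infinity, so $\phi\le\Psi+o(1)$ uniformly. Hence $J\phi\ge\theta''M_n(a)K_ae^\phi$ for large $a$. On $r\ge1$ we have $J\phi\le e^{-r/2}$ and $Je^{-r/2}\ge\frac34e^{-r/2}$. The maximum principle and gradient estimates give $\phi+|\nabla\phi|\le Ce^{-r/2}$ for $r\ge2$. Choose $\tau$ with $\theta e^{2\tau}\le\theta''$, and let $\psi=\gamma_R\phi+2\tau$, where $\gamma_R$ is a cutoff passing from $1$ to $0$ on $R\le r\le R+1$. Then $J\psi\ge\gamma_RJ\phi+2\tau-Ce^{-R/2}$, while $\mu K_ae^\psi\to0$ uniformly on $r\ge R$. For a large fixed $R$, this gives the required inequality.

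For (b), choose $1<\theta'<\theta$, and $\tau$ with $\theta'e^\tau\le(1-\tau)\theta$. It suffices to find a path starting at $0$ of functions satisfying
\begin{equation}\label{sub}
J\phi\le\theta'M_n(a)K_ae^\phi,
\end{equation}
and then to subtract $\tau$. Let $\phi_0=0$ and $\phi_{k+1}=\theta'\calT_ae^{\phi_k}$. These functions increase with $k$. Any $\phi$ on the segment from $\phi_k$ to $\phi_{k+1}$ has $J\phi\le\theta'M_n(a)K_ae^{\phi_k}$, and so satisfies \eqref{sub}. Let $\gamma(y)$ be a radially nonincreasing cutoff supported in $\{|y|\le1\}$ with $\gamma(0)=1$. Then $\varphi=\calT_a\gamma\ge c_2>0$ on that ball for large $a$. Since $\phi_k\to\Psi_k$ as $a\to\infty$, we can fix $k$, independent of $a$, with $c_2e^{\phi_k}\ge1$ there. For all $p\ge0$,
\[
J(\phi_k+p\varphi)\le M_n(a)K_a\big(\theta'e^{\phi_k}+p\gamma\big)\le\theta'M_n(a)K_ae^{\phi_k}(1+p\varphi),
\]
so $\phi_k+p\varphi$ satisfies \eqref{sub}. The path runs through $\phi_0,\dots,\phi_k$ and then along this ray, on which $\psi^p(0)\le a$ forces $p\le Ca$.

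In both parts, the $C^4$ bounds follow from Schauder estimates. Indeed, $\calT_a$ is applied a bounded number of times, the resulting functions are uniformly bounded, and each derivative of the data is bounded by a power of $a$.
\end{proof}

\subsubsection*{Existence above the threshold}
We prove Theorem~\ref{crit}(a). Take $d=D^-(\e)+\vartheta\e$ in \eqref{param}. Then $a\sim2L$ and $\mu=(e^{-\lambda\vartheta}+o(1))M_n(a)$, so Proposition~\ref{red}(a) provides $\psi$ and $\tau$.

Let $\calV$ be a negative chamber. Call two of its faces \emph{close} if their distance is at most $\sqrt\e$. Suppose that $H_i$ and $H_k$ are both close to $H_j$, and let $z_i,z_k\in H_j$ be the feet of the common perpendiculars. By \eqref{two}, $t_k(z_i)<-c_1$. Then \eqref{trig} gives
\[
\sinh c_1\le\sinh\sqrt\e\,\cosh\dist(z_i,z_k).
\]
The mutual distances of these feet thus tend to infinity with $1/\e$, uniformly in the configuration. So we can define $\psi_j$ to be a copy of $\psi$ on the ball of radius $C$ about each such foot, and the constant $\psi(\infty)$ elsewhere. Then $J\psi_j\ge\tau$ and $\delta\le Ce^{-a}=O^*(\e^2)$, and \eqref{hyp} holds.

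We claim that the function $w$ of \eqref{ansatz} satisfies
\[
\calA(w)\le-\frac{\tau\e^2}{2\lambda}Q'(s_j)+o(\e^2).
\]
Where $Q'(s_j)\delta\le\e^3$, this is immediate from \eqref{error}. Elsewhere $s_i,s_j=O(L)$, so $t_i$, $t_j$ and $d_{ij}\cosh r_j$ are $O(\e L)$. The faces $H_i,H_j$ are then close, and $r_i,r_j=O(1)$ because $d_{ij}\ge d\ge c\e L$. Thus \eqref{delta} applies and gives $b\delta\le\e^2\mu K_a(r_j)e^{\psi(r_j)}+O^*(\e^3)$. The claim again follows from \eqref{error}.

By \eqref{FM}, $\overline w_\calV=w+\kappa\e^2$ is a strict supersolution for a small fixed $\kappa>0$. In the same way each positive chamber $\calV'$ has a strict subsolution $\underline w_{\calV'}$. These barriers are ordered. Indeed, let $H_j$ be the face of $\calV$ which separates it from $\calV'$, and $H_k$ the face of $\calV'$ which separates it from $\calV$. Then $t_k\le t_j$. If $U_\e$ is the single layer for \eqref{AC}, Proposition~\ref{comp} and the strictness of the barriers give
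\[
\underline w_{\calV'}<U_\e(t_k)\le U_\e(t_j)<\overline w_\calV.
\]

Take finitely many chambers, of both signs. Let $\underline w$ be the maximum of their subsolutions and $\overline w$ the minimum of their supersolutions. On a ball, minimize the energy among functions between $\underline w$ and $\overline w$ with boundary data $\frac12(\underline w+\overline w)$. Since the obstacles are a weak subsolution and a weak supersolution, the minimizer solves \eqref{AC}; see the proof of \cite[Theorem I.2.4]{St}. It cannot touch a strict barrier, so it is stable. Exhausting $\HH^n$ and the set of chambers, we obtain a stable entire solution $u$ lying between all the barriers.

By Proposition~\ref{toda}, $u\le Q(C-\e^{-1}\min_j|t_j|)+o(1)$ in each negative chamber, and the corresponding lower bound holds in each positive chamber. Thus $\chi u\ge1-2\eta_0$ where all $|t_j|\ge C\e$, for a larger $C$. By \eqref{well}, $u$ has the boundary values of $\calH$ when $\calH$ is finite.

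To describe the nodal set, take any sequence $\e\to0$, any admissible configurations, and any points on their hyperplanes. Rescale by $1/\e$ about these points. The other hyperplanes escape to infinity, and a subsequence converges in $C^2_{\rm loc}$ to a solution of $\Delta v=f(v)$ on $\RR^n$. By \eqref{well}, $v\to\pm1$ uniformly as $x_n\to\pm\infty$. When $f$ is Lipschitz and increasing near its zeros $\pm1$, any such solution with $|v|\le1$ depends only on $x_n$ \cite{BHM}. So $v$ is a translate of $Q(x_n)$. It follows that $\del_{t_j}u>0$ on $\{|t_j|\le C\e\}$ for all small $\e$, and the nodal set in this region is a smooth graph over $H_j$. This proves (a).

\subsubsection*{Merging below the threshold}
We prove Theorem~\ref{crit}(b), with the middle chamber negative. Let $u$ have the boundary values of $\calH$. Let $\Gamma$ be the common perpendicular geodesic, and $o\in\Gamma$ the midpoint between the hyperplanes. Take $d=D^-(\e)-\vartheta\e/2$ in \eqref{param}. Then $\mu=(e^{\lambda\vartheta/2}+o(1))M_n(a)$, so Proposition~\ref{red}(b) provides $\psi^p$ and $\tau$.

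For $d'\ge d$, let $H_1,H_2$ now denote the hyperplanes perpendicular to $\Gamma$ at distance $d'/2$ from $o$. Their closed outer caps lie in $\Omega^+$. We form \eqref{ansatz} with $\psi_1=\psi_2=\psi$ along the following path. First keep $\psi\equiv-\tau$ and decrease $d'$ from $\infty$ to $d$. Then keep $d'=d$, let $\psi=\psi^p$, and increase $p$ until
\[
\psi^p(0)=a+\log\delta_0.
\]
Here $\delta_0\in(0,1)$ is a small constant, independent of $\e$, to be chosen below. Along the whole path $\delta\le e^{\psi(0)-a}\le\delta_0$, and \eqref{hyp} holds with $C_0$ independent of $\delta_0$.

We claim that there are $\tau',C>0$, independent of $\e$ and $\delta_0$, with
\begin{equation}\label{lower}
\calA(w)\ge\tau'\nu Q'(s_j)-C\nu^{1+c}.
\end{equation}
On the first part of the path this follows from \eqref{error}, because $J\psi=-m\tau$. On the second part,
\[
b\delta-\e^2J\psi\ge b\delta-(1-\tau)b\hat\delta+\tau\e^2,\qquad\hat\delta=e^{\psi(r_j)-a\cosh r_j}\le1.
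\]
Where $Q'(s_j)\hat\delta\le\e^3$, the term containing $\hat\delta$ goes into the error. Elsewhere $t_j$ and $d\cosh r_j$ are $O(\e L)$, so $\hat\delta=(1+o(1))\delta$ by \eqref{delta}. This proves \eqref{lower}.

Since there are only two faces, $\nu$ is a globally defined $C^2$ function. Put $\underline w=w-\kappa\nu$, where $\kappa$ is chosen so that \eqref{FM} holds for $\tau'$. Proposition~\ref{toda} gives
\[
\calA(\underline w)\ge\nu\big(\tau'Q'(s_j)+\kappa f'(Q(s_j))\big)-C\nu^{1+c}\ge\tfrac12c_0\kappa\e^2,\qquad|\underline w-Q(s_j)|\le\eta_0,
\]
once $\delta_0$, and then $\e$, are small. The Omori--Yau principle yields $f(\sup\underline w)\le-\frac12c_0\kappa\e^2$, and hence $\underline w\le1-c\e^2$. Also $\underline w<-1$ where $\max(t_1,t_2)\le-1$. Therefore
\[
\{u\le\underline w\}\subset\{u\le1-c\e^2\}\cap\{\max(t_1,t_2)\ge-1\}.
\]
The set on the right is compact. It decreases as $d'$ increases, and is empty for large $d'$. If the inequality $u>\underline w$ failed somewhere on the path, there would be a first contact at a finite point. This is impossible for a strict subsolution, so $u>\underline w$ at the end of the path.

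Let $s_0=|\log\delta_0|/(2\lambda)$. At the end of the path, a point of $\Gamma$ at distance $t$ from $o$ has $\max(s_1,s_2)=t/\e-s_0$. Thus $u\ge Q(t/\e-s_0)-\eta_0>0$ there when $t\ge C\e$.

It remains to treat $t\le C\e$. Along any sequence of such solutions with $\e\to0$, rescale by $1/\e$ about $o$. Since $\nabla\psi=O^*(1)$, every subsequential limit $v$ on $\RR^n$ satisfies $v\ge Q(|x_n|-s_0)-\eta_0$. By Proposition~\ref{thin}, $v\equiv1$. Hence $u>0$ on $B_{C\e}(o)$ for small $\e$, and so on all of $\Gamma$. This proves (b). As $\Gamma$ joins the two outer chambers, $u$ is not layered, and the asymptotic formula for $D_*(\e)$ follows from (a) and (b).

\subsubsection*{The threshold for fixed $\e$}
Theorem~\ref{wide} shows that $D_*(\e)<\infty$. To see that $D_*(\e)>0$, suppose that $U_\e(0)\ge0$; otherwise interchange the wells. Take pairs of hyperplanes perpendicular to a fixed geodesic $\Gamma$, with negative middle chamber, both converging to a hyperplane $\{t=0\}$. By Proposition~\ref{comp}, any solutions with the corresponding boundary values satisfy $u\ge\max\{U_\e(t_1),U_\e(t_2)\}$. Every subsequential limit therefore lies above $U_\e(|t|)\ge0$. Being differentiable, the limit cannot touch this function along $\{t=0\}$, so it is positive everywhere. Consequently $u>0$ on all of $\Gamma$ once the hyperplanes are close enough. This completes the proof of Theorem~\ref{crit}.

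Finally, uniqueness can fail far above $D_*(\e)$. Four equally spaced points on the boundary of the Poincar\'e disk can be joined by two disjoint geodesics in two ways. The resulting configurations have the same fixed separation, and can be labelled so as to have the same boundary values. For small $\e$, Theorem~\ref{crit}(a) gives two different stable solutions with these values.

\begin{thebibliography}{99}
\bibitem{BHM} H. Berestycki, F. Hamel and R. Monneau, \emph{One-dimensional symmetry of bounded entire solutions of some elliptic equations}, Duke Math. J. 103 (2000), 375--396.
\bibitem{BM} I. Birindelli and R. Mazzeo, \emph{Symmetry for solutions of two-phase semilinear elliptic equations on hyperbolic space}, Indiana Univ. Math. J. 58 (2009), 2347--2368.
\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel and A. Ramiandrisoa, \emph{Blow up for $u_t-\Delta u=g(u)$ revisited}, Adv. Differential Equations 1 (1996), 73--90.
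\bibitem{CM} O. Chodosh and C. Mantoulidis, \emph{Minimal surfaces and the Allen--Cahn equation on 3-manifolds: index, multiplicity, and curvature estimates}, Ann. of Math. 191 (2020), 213--328.
\bibitem{PKPW} M. del Pino, M. Kowalczyk, F. Pacard and J. Wei, \emph{Multiple-end solutions to the Allen--Cahn equation in $\RR^2$}, J. Funct. Anal. 258 (2010), 458--503.
\bibitem{PKWY} M. del Pino, M. Kowalczyk, J. Wei and J. Yang, \emph{Interface foliation near minimal submanifolds in Riemannian manifolds with positive Ricci curvature}, Geom. Funct. Anal. 20 (2010), 918--957.
\bibitem{FM} P. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. 65 (1977), 335--361.
\bibitem{GRS} D. Gandolfo, J. Ruiz and S. Shlosman, \emph{A manifold of pure Gibbs states of the Ising model on the Lobachevsky plane}, arXiv:1310.5898.
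\bibitem{GSS} M. Gonz\'alez, M. S\'aez and Y. Sire, \emph{Layer solutions for the fractional Laplacian on hyperbolic space: existence, uniqueness and qualitative properties}, arXiv:1212.6830.
\bibitem{MS} R. Mazzeo and M. S\'aez, \emph{Multiple-layer solutions to the Allen--Cahn equation on hyperbolic space}, Proc. Amer. Math. Soc. 142 (2014), 2859--2869.
\bibitem{Mr} B. Mramor, \emph{Minimisers of the Allen--Cahn equation and the asymptotic Plateau problem on hyperbolic groups}, arXiv:1508.06751.
\bibitem{OJ} L. E. Osorio-Acevedo and \'A. Jaramillo, \emph{Rigidity and existence of Busemann profiles for the Allen--Cahn equation on Cartan--Hadamard manifolds}, arXiv:2608.27257.
\bibitem{PP} A. Pisante and M. Ponsiglione, \emph{Phase transitions and minimal hypersurfaces in hyperbolic space}, Comm. Partial Differential Equations 36 (2011), 819--849.
\bibitem{St} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.
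\bibitem{WW} K. Wang and J. Wei, \emph{Second order estimates on transition layers}, arXiv:1810.09599.
\end{thebibliography}

\end{document}
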